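# Trialgebras over an operad and Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Ronco proved that the operads of associative and dendriform trialgebras are Koszul. These operads come from the associative operad by two constructions, Tri and Post, which apply to any binary quadratic operad $P$, as do their dialgebra versions Di and Pre. We decompose the bar complex of $\mathrm{Tri}\,P$ and obtain a necessary and sufficient condition for this operad to be Koszul. In particular $\mathrm{Tri}\,P$ is Koszul if and only if $\mathrm{Di}\,P$ is. We then determine exactly which iterations of the four constructions give Koszul operads, starting from associative, commutative, Lie or Poisson algebras.

**Introduction.** We study the operads obtained from a given one by replicating or splitting its operations. The cells of the standard simplices form an operad $ComTrias$, and their vertices form a suboperad $Perm$. For a binary quadratic operad $P$ one puts
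$$\mathrm{Tri}\,P=ComTrias\otimes P,\qquad \mathrm{Di}\,P=Perm\otimes P,$$
$$\mathrm{Post}\,P=(\mathrm{Tri}\,(P^!))^!,\qquad \mathrm{Pre}\,P=(\mathrm{Di}\,(P^!))^!.$$
For $P=As$ these are $Trias$, $Dias$, $Tridend$ and $Dend$. The main theorem of Loday and Ronco [LR] says that $Trias$ and $Tridend$ are Koszul. The case of $Dias$ and $Dend$ is due to Loday [L].

Let $w$ be a word in the four constructions, read as a composite of functors. Its *pattern* is obtained by writing $\mathsf R$ (replication) for Di and Tri, and $\mathsf S$ (splitting) for Pre and Post. Our first result holds for every binary quadratic operad, over every field (cf. 3.2 and 3.4).

**Theorem A.** *The operad $\mathrm{Tri}\,P$ is Koszul if and only if $\mathrm{Di}\,P$ is Koszul, if and only if $P$ is Koszul and the complexes $C_\pi(P^!)$ of 3.1 have no homology in positive degree. More generally, whether $w(P)$ is Koszul depends only on $P$ and on the pattern of $w$.*

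So the theorem of Loday and Ronco is equivalent to that of Loday. Our second result settles all words (cf. 4.3 and 4.4).

**Theorem B.** *Let $P$ be $As$, $Com$, $Lie$ or, in characteristic zero, $Pois$. Then $w(P)$ is Koszul if and only if the pattern of $w$ is one of*
$$\mathsf R^k,\quad \mathsf R^k\mathsf S,\quad \mathsf R^k\mathsf{SR},\quad \mathsf S^k,\quad \mathsf S^k\mathsf R,\quad \mathsf S^k\mathsf{RS}\qquad(k\ge0).\tag{$*$}$$

We prove this for a class of operads containing these four. The list $(*)$ is optimal in a strong sense: any other pattern gives a non-Koszul operad for *every* $P$ with $P(2)\neq0$. Finally we show that, for a general $P$, the operad $\mathrm{Tri}\,P$ can be Koszul while $\mathrm{Tri}\,\mathrm{Tri}\,P$ is not.

The closest earlier work is that of Vallette. He proved that $ComTrias$ is Koszul [V1], and that $\mathrm{Di}^kAs$, $\mathrm{Tri}^kAs$ and their duals are Koszul, even over the integers [V2] (see also Vatne [Va] for dialgebras). He also showed that Manin products, of which the four constructions are instances, do not always preserve the Koszul property. Gröbner bases have been used for iterated white products by Dotsenko [D], for $\mathrm{Pre}\,Pois$ by Dotsenko and Tamaroff [DT], and for $\mathrm{Pre}\,\mathrm{Pre}\,Lie$ by Zhang, Gao and Zhang [ZGZ]. We therefore claim no novelty for the patterns $\mathsf R^k$ and $\mathsf S^k$ applied to $As$, $Com$ or $Lie$. To our knowledge Theorem A and the classification of the mixed patterns are new.

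The paper has five sections.

1. Trialgebras over an operad and tree modules
2. Standard simplices and their vertices
3. Homology and Koszul duality
4. Acyclicity for the iterated constructions
5. An operad which can be replicated only once

The first section recasts Koszul duality in terms of functors on a poset of trees. In the second we show that the functors attached to $ComTrias$ and $Perm$ are direct sums of the same pieces. The third deduces Theorem A and the negative half of Theorem B. The positive half is proved in the fourth section, and the fifth contains the counterexample.

**Convention.** We work over a field $K$. Operads are symmetric operads in finite dimensional vector spaces, with $P(0)=0$ and $P(1)=K$, and are viewed as functors on finite sets. Their tensor product is taken arity by arity. For a finite set $X$ we write $\det X$ for the top exterior power of $K^X$.

## 1. Trialgebras over an operad and tree modules

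**1.1 Definitions.** The space $ComTrias(I)$ has as a basis the non-empty subsets of $I$. The composite $X\circ_iY$ is $(X\setminus\{i\})\cup Y$ if $i\in X$, and $X$ otherwise. The singletons span $Perm$. The identity $\mathrm{Tri}\,As=Trias$ is [LR, 1.7, 1.8].

If $P$ is binary quadratic, then so are $\mathrm{Di}\,P$ and $\mathrm{Tri}\,P$: they are the Manin white products of $P$ with $Perm$ and $ComTrias$ [V2, Gu-K]. Hence the four constructions can be iterated. Presentations of $\mathrm{Pre}\,P$ and $\mathrm{Post}\,P$ are given in [BBGN].

**1.2 Trees.** Let $I$ be a finite set with $|I|\ge2$. A *nest* is a subset $N\subsetneq I$ with $|N|\ge2$. A *tree* is a set $T$ of nests, any two of which are disjoint or comparable. The trees form a poset $\mathcal T(I)$ under inclusion.

The *vertices* of $T$ are its nests and the *root* $I$. The *own leaves* of a vertex $N$ are the elements of $N$ lying in no smaller nest of $T$. They form a set $\lambda_T(N)$. The set $\mathrm{in}_T(N)$ of *inputs* of $N$ consists of its own leaves and of the maximal nests of $T$ strictly contained in $N$.

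For an operad $P$ put $P(T)=\bigotimes_NP(\mathrm{in}_T N)$, the product being over the vertices. Composition gives *contraction* maps $P(T)\to P(T')$ for $T'\subset T$.

**1.3 Tree modules.** A *tree module* on $I$ is a covariant functor $M$ from $\mathcal T(I)$ to finite dimensional vector spaces. Tensor products of tree modules are taken objectwise. An operad $P$ gives the tree module $P^*:T\mapsto P(T)^*$, and $(O\otimes P)^*=O^*\otimes P^*$.

If $U$ is an order-convex subset of $\mathcal T(I)$, let $\mathbf 1_U$ be the module equal to $K$ on $U$, with identity maps, and to $0$ elsewhere. For a tree $\sigma$ put $h_\sigma=\mathbf 1_{\{T\supset\sigma\}}$. Thus $h_\emptyset$ is the constant module, and $h_\sigma\subset h_\tau$ when $\tau\subset\sigma$.

We denote by $H_*(M)$ the homology of the complex
$$\Gamma(M)=\bigoplus_TM(T)\otimes\det T .$$
Here $T$ has degree $|I|-2-|T|$, and the differential adds one nest in all possible ways. The binary trees are in degree $0$. The functor $\Gamma$ is exact.

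Let $I/N$ be the set obtained by collapsing a nest $N$ to a point. The trees containing $N$ form the poset $\mathcal T(I/N)\times\mathcal T(N)$. Given modules $M'$ on $I/N$ and $M''$ on $N$, their *grafting* $M'\boxtimes M''$ is their external tensor product on these trees, extended by zero. One has
$$H_*(M'\boxtimes M'')\cong H_*(M')\otimes H_*(M''),\qquad P^*\otimes(M'\boxtimes M'')=(P^*\otimes M')\boxtimes(P^*\otimes M'').\tag{1}$$

**1.4 Koszul duality.** We use the following facts from Ginzburg and Kapranov [G-K]; see Fresse [F] for arbitrary characteristic.

The complexes $\Gamma(P^*)\otimes\det I$ form a differential graded operad, the dual of the bar construction of $P$. Composition along a tree $\sigma$ identifies its value on $\sigma$ with the subcomplex $\Gamma(P^*\otimes h_\sigma)\otimes\det I$. If $P$ is binary quadratic, then the homology in degree $0$ is $P^!$, and $P$ is *Koszul* when there is no other homology. One has $P^{!!}=P$, and $P$ is Koszul if and only if $P^!$ is.

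We omit the line $\det I$ from now on. The Künneth formula gives, naturally in $\sigma$,
$$H_0(P^*\otimes h_\sigma)=P^!(\sigma).\tag{2}$$
If $P$ is Koszul, it also gives $H_i(P^*\otimes h_\sigma)=0$ for $i>0$.

**1.5 Lemma.** *Suppose that $H_i(M\otimes h_\sigma)=0$ for all $\sigma$ and all $i>0$. Let $G$ have a finite resolution by direct sums of modules $h_\sigma$. Then $H_*(M\otimes G)$ is the homology of the complex obtained from this resolution by replacing $h_\sigma$ with $H_0(M\otimes h_\sigma)$.*

*Proof.* Apply the exact functor $\Gamma(M\otimes-)$ to the resolution. Both spectral sequences of the resulting bicomplex collapse. $\square$

## 2. Standard simplices and their vertices

In this section $O$ is $Perm$ or $ComTrias$. We put $[n]=1+q+\dots+q^{n-1}$, with $q=1$ for $Perm$ and $q=2$ for $ComTrias$. So $[n]=\dim O(n)$.

**2.1 Definitions.** A *rooted partition* $\pi=(\beta_0;\beta_1,\dots,\beta_k)$ of $I$, with $k\geq 0$, is a partition with a distinguished block $\beta_0$ such that the other blocks have at least two elements. The order of these other blocks is not part of the data. We put
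$$\mu_O(\pi)=[\,|\beta_0|\,]\prod_{j=1}^k\big([\,|\beta_j|\,]-1\big).$$
This integer is positive for both choices of $O$.

A *$\pi$-tree* is a tree $\sigma$ such that $\lambda_\sigma(I)=\beta_0$ and the non-empty sets $\lambda_\sigma(N)$, $N\in\sigma$, are $\beta_1,\dots,\beta_k$. It has $|\sigma|-k$ nests without own leaves. We call them *bare*, and we call their number the *degree* of the $\pi$-tree. Put
$$E_\pi=\bigoplus_{\sigma\ \pi\text{-tree}}h_\sigma\otimes\det\sigma .$$
The differential removes one nest, with the simplicial sign, in all the ways which leave a $\pi$-tree. Let $G_\pi$ be the cokernel of the differential in degree $0$. For $k=0$ it is the constant module.

**2.2 Lemma.** *$E_\pi$ is a complex, and it is a resolution of $G_\pi$.*

*Proof.* A nest $N$ which is a union of some of $\beta_1,\dots,\beta_k$ has an indicator vector $x_N\in\mathbf Q^k$. In any tree, the indicator functions of the nests have the same span as those of their sets of own leaves, and the latter sets are disjoint. So $\sigma$ is a $\pi$-tree if and only if its nests are such unions and their vectors span $\mathbf Q^k$.

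Therefore $E_\pi(T)$ is the complex of spanning subfamilies of a finite family of vectors of $\mathbf Q^k$. We recall why such a complex has homology only in cardinality $k$. This is clear for the empty family. If one vector is zero, the complex is a cone. Otherwise choose a vector $x$. The subfamilies avoiding $x$ form the complex of a smaller family. The quotient is the complex of the remaining vectors in $\mathbf Q^k/\mathbf Qx$, shifted by one. Induction concludes. $\square$

The spaces $G_\pi(T)$ are top degree Orlik–Solomon spaces, cf. [OT].

**2.3 Theorem.** *If $K$ is infinite, there is an isomorphism of tree modules on $I$*
$$O^*\cong\bigoplus_\pi G_\pi^{\oplus\mu_O(\pi)} .$$

*Proof.* We construct a morphism $\Phi$ from right to left, show that it is surjective, and compare dimensions.

A basis element of $O(T)$ is a *marking*: the choice of a non-empty set of inputs at each vertex (of a single input for $Perm$). So $O^*(T)$ is the space of functions on markings. Composing the choices made at the vertices contained in $N$ gives a non-empty subset $m(N)\subset N$. It is not affected by contracting other nests, and
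$$m(N)\cap N'\ \text{ is either }\emptyset\text{ or }m(N')\qquad\text{for vertices }N'\subset N.\tag{3}$$

Choose scalars $z_i$, $i\in I$, such that $z(X)=\sum_{i\in X}z_i$ is non-zero for every non-empty $X$. Fix $\pi$ and linear forms $\varphi_j\in O(\beta_j)^*$ for $0\le j\le k$. For a vertex $N\supset\beta_j$ define a function on markings by
$$\psi_j(N)=\varphi_j\big(m(N)\cap\beta_j\big)\,\frac{z(m(N)\cap\beta_j)}{z(m(N))},$$
with value $0$ when the intersection is empty. By (3), for vertices $N'\subset N$ containing $\beta_j$ one has
$$\psi_j(N)=\frac{z(m(N)\cap N')}{z(m(N))}\,\psi_j(N').\tag{4}$$
For a $\pi$-tree $\sigma$ of degree $0$ put $f_\sigma=\prod_{j=0}^k\psi_j(N_j)\in O^*(\sigma)$, where $N_j$ is the vertex with own leaves $\beta_j$. We map $h_\sigma\otimes\det\sigma$ to $O^*$ by
$$N_1\wedge\dots\wedge N_k\mapsto\det(x_{N_1},\dots,x_{N_k})\,f_\sigma .$$
The determinant is $\pm1$ by triangularity.

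Let $\tau$ be a $\pi$-tree of degree $1$, with bare nest $N$, and let $L_1,\dots,L_r$ be the inputs of $N$. By (4) we have $f_{\tau\setminus\{L_i\}}=t_i\,f_{\tau\setminus\{N\}}$, where $t_i=z(m(N)\cap L_i)/z(m(N))$. The $L_i$ partition $N$, so $\sum t_i=1$ and
$$f_{\tau\setminus\{N\}}=\sum_if_{\tau\setminus\{L_i\}}.$$
Up to a scalar, the only linear relation among the $k+1$ vectors of $\tau$ is $x_N=\sum x_{L_i}$. By Cramer's rule the signed maximal minors are proportional to the coefficients of this relation. Hence the boundary of $\tau$ is sent to zero, and we get a morphism $G_\pi\to O^*$.

Let $\bar O(X)\subset O(X)$ be the subspace where the sum of the coefficients is zero. Let $\varphi_0$ run through a basis of $O(\beta_0)^*$. For $j\ge1$ let $\varphi_j$ run through lifts of a basis of $\bar O(\beta_j)^*$. This gives $\mu_O(\pi)$ morphisms for each $\pi$, and $\Phi$ is their sum.

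We prove that $\Phi(T)$ is surjective by induction on $|T|$. It suffices to show that its image restricts onto the dual of
$$Z(T)=\bigcap_{N\in T}\ker\big(O(T)\to O(T\setminus\{N\})\big).$$
By 1.1 the kernel of $\circ_i$ on $O(X)\otimes O(Y)$ is $O(X\setminus\{i\})\otimes\bar O(Y)$. Intersecting factor by factor gives
$$Z(T)=O(\lambda_T(I))\otimes\bigotimes_{N\in T}\bar O(\lambda_T(N)).$$
This space vanishes unless $T$ is a $\pi$-tree of degree $0$ for some $\pi$. In that case the markings occurring in $Z(T)$ choose only own leaves, so $f_T$ restricts to $\varphi_0\otimes\dots\otimes\varphi_k$. These restrictions form a basis of $Z(T)^*$.

**2.4 Lemma.** *For every tree $T$ one has the identity of polynomials in $q$*
$$\sum_{\sigma\subset T}[\,|\lambda_\sigma(I)|\,]\prod_{N\in\sigma}\big([\,|\lambda_\sigma(N)|\,]-1\big)=\prod_{N\in T\cup\{I\}}[\,|\mathrm{in}_TN|\,].$$

*Proof.* Since $[n]=(q^n-1)/(q-1)$, it is enough to prove, for $u=1$ and $u=q$, that
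$$\sum_{\sigma\subset T}u^{|\lambda_\sigma(I)|}\prod_{N\in\sigma}\big([\,|\lambda_\sigma(N)|\,]-1\big)=u^{|\mathrm{in}_TI|}\prod_{N\in T}[\,|\mathrm{in}_TN|\,].$$
We use induction on $|I|$. The left side is a product over the inputs of the root, in which a leaf contributes $u$. Let $N$ be a maximal nest, with $n$ inputs, and let $A$ be the product of the $[\,|\mathrm{in}_TN'|\,]$ over the nests $N'\subsetneq N$ of $T$. By induction the terms with $N\notin\sigma$ contribute $u^nA$, and those with $N\in\sigma$ contribute $([n]-1)A$. Finally $u^n+[n]-1=u[n]$ for both values of $u$. $\square$

*End of the proof of Theorem 2.3.* In Lemma 2.4 the term of $\sigma$ is zero unless $\sigma$ is a $\pi$-tree for some $\pi$, and it is then $(-1)^{\deg\sigma}\mu_O(\pi)$. By Lemma 2.2 the left side is therefore $\sum_\pi\mu_O(\pi)\dim G_\pi(T)$. The right side is $\dim O(T)$. So the surjection $\Phi$ is bijective. $\square$

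The denominators $z(m(N))$ remove the extra terms caused by the middle operation. They play a role similar to that of Hoffman's isomorphism between shuffle and quasi-shuffle algebras [H].

## 3. Homology and Koszul duality

From now on $P$ and $Q$ are binary quadratic. All our constructions commute with extension of scalars, so in the proofs we may suppose $K$ infinite.

**3.1 The complexes $C_\pi(Q)$.** For a rooted partition $\pi$ put
$$C_\pi(Q)=\bigoplus_{\sigma\ \pi\text{-tree}}Q(\sigma)\otimes\det\sigma,$$
graded by the number of bare nests. The differential is the signed sum of the contractions of those internal edges which have a bare end.

**3.2 Theorem.** *Let $Q=P^!$. The following conditions are equivalent:*

(a) *$\mathrm{Tri}\,P$ is Koszul;*

(b) *$\mathrm{Di}\,P$ is Koszul;*

(c) *$P$ is Koszul, and $H_i(C_\pi(Q))=0$ for all $i>0$ and all rooted partitions $\pi$.*

*Moreover, if $P$ is Koszul and $O$ is $Perm$ or $ComTrias$, then on each finite set $I$*
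$$H_i\big((O\otimes P)^*\big)\cong\bigoplus_\pi H_i(C_\pi(Q))^{\oplus\mu_O(\pi)}\qquad(i\geq 0).$$

*Proof.* By Theorem 2.3, $H_i((O\otimes P)^*)$ is the direct sum of the spaces $H_i(P^*\otimes G_\pi)$, with the positive multiplicities $\mu_O(\pi)$. So (a) and (b) both mean that all these spaces vanish for $i>0$. For the partitions with one block this says that $P$ is Koszul. When $P$ is Koszul, Lemmas 1.5 and 2.2 and formula (2) give $H_i(P^*\otimes G_\pi)=H_i(C_\pi(Q))$. $\square$

**3.3 Example.** For $i=0$ the formula computes $\mathrm{Post}\,Q$ and $\mathrm{Pre}\,Q$. Take $O=ComTrias$, $Q=As$ and $|I|=5$. The rooted partitions of types $(5)$, $(1;4)$, $(2;3)$, $(3;2)$ and $(1;2,2)$ contribute
$$3720+3360+6480+6720+3360=5!\cdot197 .$$
This agrees with the $197$ cells of the Stasheff polytope $\mathcal K^4$, which index a basis of the non-symmetric operad $Tridend$ in arity $5$ [LR, 2.6].

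**3.4 Theorem.** *If two words $w$ and $w'$ have the same pattern, then $w(P)$ is Koszul if and only if $w'(P)$ is. In that case $P$ is Koszul.*

*Proof.* Write $P\sim P'$ if, on every finite set, each of the modules $P^*$ and $P'^*$ is a direct summand of a finite direct sum of copies of the other. The Koszul property is invariant under $\sim$.

By Theorem 2.3 we have $Perm\sim ComTrias$. So $P\sim P'$ implies $O\otimes P\sim O'\otimes P'$ for any $O,O'$ among these two operads. By (2), the module $(P^!)^*$ is obtained from $P^*$ by the additive functor
$$M\mapsto\big(\sigma\mapsto H_0(M\otimes h_\sigma)^*\big).$$
So $P\sim P'$ implies $P^!\sim P'^!$. Induction on the length gives $w(P)\sim w'(P)$. The last assertion follows from Theorem 3.2 and duality, by removing the letters of $w$ one at a time. $\square$

**3.5 The first obstruction.** Let $I=\{x\}\sqcup a\sqcup b$ with $|a|=|b|=2$, and let $Y$ be the binary tree $\{a\cup b,\,a,\,b\}$. Let $Z_1,Z_2,Z_3\subset Q(Y)$ be the kernels of the contractions of these three nests, in this order. For $\pi=(\{x\};a,b)$ the only $\pi$-tree of positive degree is $Y$. Hence
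$$H_1(C_\pi(Q))=Z_1\cap Z_2\cap Z_3 .$$
If this space is non-zero, then $\mathrm{Pre}\,Q$ is not Koszul, by Theorem 3.2.

**3.6 Theorem.** *Suppose that $P(2)\ne0$. If the pattern of $w$ is not in the list $(*)$, then $w(P)$ is not Koszul.*

*Proof.* Call $Q$ *dependent* if there are $v_i\in Z_i$, not all zero, with $v_1+v_2+v_3=0$.

Choose non-zero elements $\delta\in\overline{Perm}(a)$ and $\delta'\in\overline{Perm}(b)$. Listing the vertices of $Y$ in the order $I,\ a\cup b,\ a,\ b$, consider in $Perm(Y)$
$$u_1=x\otimes(a-b)\otimes\delta\otimes\delta',\qquad u_2=x\otimes b\otimes\delta\otimes\delta',\qquad u_3=-x\otimes a\otimes\delta\otimes\delta'.$$
The $i$th contraction kills $u_i$, the sum of the $u_i$ is zero, and $u_1,u_2$ are linearly independent. We make three observations.

(i) $\mathrm{Di}\,P$ is dependent. Indeed, one tensors the $u_i$ with a non-zero element of $P(Y)\cong P(2)^{\otimes4}$.

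(ii) If $Q$ is dependent, so is $\mathrm{Pre}\,Q$. Indeed, the morphism $Perm\to Com$ gives a surjection $\mathrm{Di}(Q^!)\to Q^!$. Its dual $Q\to\mathrm{Pre}\,Q$ is injective in arity $2$, hence on $Y$.

(iii) If $Q$ is dependent, then $\mathrm{Pre}\,\mathrm{Di}\,Q$ is not Koszul. Indeed, the element
$$u_1\otimes v_2-u_2\otimes v_1=u_2\otimes v_3-u_3\otimes v_2$$
of $(\mathrm{Di}\,Q)(Y)$ is non-zero and is killed by the three contractions. So 3.5 applies.

Thus the patterns $\mathsf{SRR}$ and $\mathsf{SRSR}$ never give a Koszul operad when $P(2)\neq0$. Duality exchanges $\mathsf R$ and $\mathsf S$, so the same holds for $\mathsf{RSS}$ and $\mathsf{RSRS}$. By Theorem 3.4, if $w(P)$ is Koszul, then none of these four words is a factor of the pattern of $w$.

Suppose that the pattern begins with $\mathsf R$. After the initial power of $\mathsf R$ it stops or continues with $\mathsf S$. It then stops or continues with $\mathsf R$, since $\mathsf{RSS}$ is excluded. It must then stop, since $\mathsf{SRR}$ and $\mathsf{RSRS}$ are excluded. The patterns beginning with $\mathsf S$ are treated symmetrically. $\square$

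**3.7 Remark.** Positivity of generating series need not detect this obstruction. Let $P=\mathrm{Pre}\,\mathrm{Pre}\,As$ be the operad of quadri-algebras. Its dual has series $g(u)=\sum n^2u^n$. The functional equation of [G-K] predicts for $(\mathrm{Di}\,P)^!$ the series $g(u(y))$, where $y=g(u)/g'(u)$, that is
$$u=y\,\frac{1+4u+u^2}{1-u^2}.$$
This series has non-negative coefficients, although $\mathrm{Di}\,P$ is not Koszul.

## 4. Acyclicity for the iterated constructions

**4.1 Separated operads.** A *pointing* of an operad $P$ is a grading by the set operad underlying $Perm$. In other words it is a decomposition $P(I)=\bigoplus_{p\in I}P_p(I)$, compatible with bijections, such that $P_p\circ_iP_{p'}\subset P_{p\circ_ip'}$. It induces a decomposition $P^*=\bigoplus_pP_p^*$ of tree modules and, by 1.4, a pointing of $P^!$.

We treat pointed and unpointed operads together. In the unpointed case we put $P_p=P$ for every $p$.

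A module $M$ on $I$ is *$p$-acyclic* (for $P$) if $H_i(P_p^*\otimes M)=0$ for all $i>0$. It is *acyclic* if this holds for all $p\in I$, which means that $H_i(P^*\otimes M)=0$ for $i>0$. These properties are stable under extensions.

Let $\bar p$ be the image of $p$ in $I/N$. On the trees containing $N$, the module $P_p^*$ is $P^*_{\bar p}\boxtimes P_p^*$ if $p\in N$, and $P^*_{\bar p}\boxtimes P^*$ otherwise. As in (1) we get the following rule.

(G) *Let $M'$ be $\bar p$-acyclic. Let $M''$ be $p$-acyclic if $p\in N$, and acyclic if $p\notin N$. Then $M'\boxtimes M''$ is $p$-acyclic.*

For distinct elements $p,b,c$ of $I$ put
$$V_p(b)=\{T:\text{no nest of }T\text{ contains both }p\text{ and }b\},$$
$$U_p(b,c)=\{T:\text{some nest of }T\text{ contains }p\text{ and }b\text{ but not }c\}.$$
We say that $P$ is *separated* if $\mathbf 1_{V_p(b)}$ is $p$-acyclic for all $I$, $p$ and $b$.

**4.2 Lemma.** *A Koszul operad $P$ with dual $Q$ is separated if and only if the complexes*
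$$B_{p,b}(Q)=\bigoplus_\sigma Q_p(\sigma)\otimes\det\sigma$$
*have no homology in positive degree. Here $\sigma$ runs through the trees all of whose nests contain $p$ and $b$, its degree is $|\sigma|$, and the differential contracts one nest.*

*Proof.* Evaluate the complex $\bigoplus_\sigma h_\sigma\otimes\det\sigma$ at $T$. One gets the augmented chain complex of the simplex whose vertices are the nests of $T$ containing $p$ and $b$. So this complex resolves $\mathbf 1_{V_p(b)}$, and Lemma 1.5 applies to $M=P^*_p$. $\square$

For unpointed $P$ and $|I|=3$ this is the criterion of Kolesnikov and Sartayev for the Dong property. They show that Di and Tri preserve that property [K-S].

**4.3 Theorem.** *Let $P$ be an unpointed operad with $P(2)\ne0$, such that $P$ and $P^!$ are separated. Then $w(P)$ is Koszul if and only if the pattern of $w$ is in the list $(*)$.*

**4.4 Corollary.** *This conclusion holds for $As$, $Com$, $Lie$ and, in characteristic zero, $Pois$.*

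**4.5 Corollary.** *For every $k\geq 0$, the cells of the polytopes $(\Delta^{n-1})^k\times\mathcal K^{n-1}$ form a basis of a non-symmetric Koszul operad, namely $\mathrm{Tri}^k\,Tridend$. In characteristic zero $\mathrm{Post}\,Pois$ is Koszul and has the same dimensions as the symmetric operad $Tridend$.*

*Proof of the Corollaries.* The four operads of 4.4 are Koszul, and their set is stable under duality [G-K, F, LV]. Let $Q$ be one of them. Composition at $*$ makes $A(X)=Q(X\sqcup\{*\})$ into a twisted associative algebra, that is, an algebra in species. (Khoroshkin [Kh] studies a different freeness property of this algebra.) The species $M(X)=Q(X\sqcup\{p,b\})$ is a left $A$-module, and $B_{p,b}(Q)$ is the normalized bar complex computing $\mathrm{Tor}^A(K,M)$. By Lemma 4.2 it suffices to check that $M$ is free.

- For $Com$ it is free on the product $pb$.
- For $As$ it is free on the words whose two end letters are $p$ and $b$.
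- For $Lie$, the algebra $A$ is the tensor algebra $\mathcal U$ on the operators $\mathrm{ad}\,x$. A basis of $M$ is given by the words in the $\mathrm{ad}\,x$ and $\mathrm{ad}\,b$, applied to $p$. So $M$ is free on the words beginning with $\mathrm{ad}\,b$.
- For $Pois$, the free algebra is the symmetric algebra of the free Lie algebra. Hence $M=A\otimes_{\mathcal U}\big(M_{Lie}\oplus(\mathcal Up\otimes\mathcal Ub)\big)$, with the diagonal action on the second summand. This summand is free because $\mathcal U$ is a Hopf algebra.

This proves 4.4. Corollary 4.5 is the case of the patterns $\mathsf R^k\mathsf S$, together with the basis of $Tridend$ given in [LR, 2.6]. For the dimensions, observe that the Koszul operads $\mathrm{Tri}\,Pois$ and $Trias$ have the same generating series, so their duals do too. $\square$

*Proof of Theorem 4.3.* The condition is necessary by Theorem 3.6. For the converse, Theorem 3.4 allows us to use only Di and Pre. There are five steps. In the first three, $P$ is any separated operad, pointed or not.

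1. Certain modules $\mathbf 1_U$ are $p$-acyclic, and $P$ is Koszul.
2. The module $Perm^*$ is filtered by following the path from the root to $p$.
3. The operad $\mathrm{Di}\,P$ is separated.
4. If $P$ is unpointed and separated and $\mathrm{Pre}\,P$ is Koszul, then $\mathrm{Pre}\,P$ is separated for a suitable pointing.
5. These facts give the six families.

**1.** *First step.* Call $U\subset\mathcal T(I)$ *$p$-elementary* if it is an intersection of any number of sets $U_p(b,c)$ and of at most one set $V_p(b)$. We show by induction on $|I|$ that $\mathbf 1_U$ is then $p$-acyclic.

If $U=V_p(b)$, this is the hypothesis. Otherwise choose $b$ such that some $U_p(b,c)$ occurs in the intersection; if there is no condition at all, choose any $b\ne p$. Let $N(T)$ be the smallest vertex of $T$ containing $p$ and $b$. It can only decrease when nests are added. So $\mathbf 1_U$ has a filtration with quotients $\mathbf 1_{U_N}$, where $U_N=\{T\in U:N(T)=N\}$.

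The set $U_I$ is empty or equal to $V_p(b)$. For $N\ne I$, the trees with $N(T)=N$ form the product of $\mathcal T(I/N)$ with the subset $V_p(b)$ of $\mathcal T(N)$. On this product the conditions defining $U$ behave as follows.

- $U_p(b',c')$ always holds if $b'\in N$ and $c'\notin N$. It never holds if $b'\notin N$ and $c'\in N$.
- $U_p(b',c')$ is a condition of the same form on $N$ if $b',c'\in N$, and on $I/N$ if $b',c'\notin N$.
- $V_p(b')$ never holds if $b'\in N$. Otherwise it is the condition $V_{\bar p}(b')$ on $I/N$.

So $U_N$ is empty, or is the product of a $\bar p$-elementary set and a $p$-elementary set. Rule (G) completes the induction. Taking $U=\mathcal T(I)$ shows that $P$ is Koszul.

**2.** *Second step.* Put $F=Perm^*$. A marking of $T$ is now a family of elements $m(N)\in N$ such that $m(N)\in N'\subset N$ implies $m(N')=m(N)$.

Let $F^\circ\subset F$ be the submodule of the functions which depend only on the $m(N)$ with $N\neq I$, and put $\bar F=F/F^\circ$. We write $\bar F_I$ when the set has to be specified. For $J\subsetneq I$, let $F[J]\subset F$ be the submodule of the functions which depend only on the $m(N)$ with $N\subset J$.

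Fix $p\in I$, and let $I=N_0\supset\dots\supset N_l$ be the vertices of $T$ containing $p$. The *itinerary* of a marking is the sequence $m(N_0),\dots,m(N_l),p$ with repetitions deleted. For a sequence $a=(a_1,\dots,a_r,p)$ of distinct elements, with $r\geq 0$, put
$$J_a=I\setminus\{a_1,\dots,a_r,p\},\qquad U_a=\bigcap_{1\le s<r}U_p(a_{s+1},a_s).$$

**4.6 Lemma.** *The modules $F$ and $\bar F$ have finite filtrations with*
$$\mathrm{gr}\,F=\bigoplus_a\mathbf 1_{U_a}\otimes F[J_a],\qquad \mathrm{gr}\,\bar F=\bigoplus_{a,\ r\ge1}\mathbf 1_{U_a\cap V_p(a_1)}\otimes F[J_a].$$

*Proof.* Let $m$ be a marking with itinerary $a$. We claim that
$$m(N)\text{ is the first term of }a\text{ lying in }N,\quad\text{for every vertex }N\not\subset J_a.\tag{5}$$
If $p\notin N$ and $N$ contains a term $m(N_i)$, then $N\subset N_i$, so $m(N)$ is this term. If $N=N_j$, then $m(N_j)$ is a term of $a$. An earlier term is some $m(N_i)\ne m(N_j)$ with $i<j$, so it does not lie in $N_j$. This proves (5), and also that $T\in U_a$.

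Conversely let $T\in U_a$. Formula (5), together with arbitrary choices at the nests contained in $J_a$, defines a marking. For $1\leq s<r$ choose a nest of $T$ containing $p$ and $a_{s+1}$ but not $a_s$. These nests decrease with $s$, so the $s$th one avoids $a_1,\dots,a_s$ and is marked by $a_{s+1}$. Hence the itinerary is $a$. Thus the functions on the markings with itinerary $a$ form the space $(\mathbf 1_{U_a}\otimes F[J_a])(T)$.

Removing a nest replaces an itinerary by a subsequence. So the functions supported on the markings whose itinerary has length at least $n$ form a submodule of $F$. This filtration has the stated quotients.

Give $\bar F$ the quotient filtration. Let $C$ be the input of the root which contains $p$, or which is $p$. A basis of $F^\circ(T)$ is obtained by fixing the choices at all the nests and summing the indicator functions over the choice at the root. In such a sum the choice $C$ gives an itinerary shorter by one than all the other choices. So $\mathrm{gr}\,F^\circ(T)$ is spanned by the indicator functions of the markings which choose $C$ at the root. A marking with itinerary $a$ does so exactly when $r=0$ or $T\notin V_p(a_1)$. This gives the second formula. $\square$

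**4.7 Lemma.** *The module $F[J]$ has a finite filtration indexed by the sets $\rho$ of pairwise disjoint nests contained in $J$. The quotient of index $\rho$ is obtained by grafting the modules $\bar F_B$, $B\in\rho$, on the constant module on $I/\rho$.*

*Proof.* Write $\rho'\le\rho$ if every member of $\rho'$ lies in a member of $\rho$. Let $F_{\le\rho}$ be the submodule of the functions depending only on the $m(N)$ with $N$ contained in a member of $\rho$. Filter $F[J]$ by the partial sums of the $F_{\le\rho}$ along a linear extension of this order.

The space $F[J](T)$ is the tensor product of the spaces of functions on $\mathrm{in}_TN$, for $N\in T$ and $N\subset J$. In each factor choose a basis containing the constant function $1$. To a monomial in these bases attach the set of maximal nests at which its factor is not $1$. Then $F_{\le\rho}(T)$ is spanned by the monomials whose set is $\le\rho$.

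So the quotient of index $\rho$ has as a basis the monomials whose set is $\rho$, and it vanishes unless $\rho\subset T$. If $\rho\subset T$, then $F_{\le\rho}(T)$ is the tensor product of the values of $F$ on the trees induced on the members $B$ of $\rho$. The quotient kills exactly the tensors having one factor in $F^\circ$. This description is natural in $T$. $\square$

**3.** *Third step.* We prove by induction on $|I|$ the following two assertions.

(a) $\mathbf 1_U\otimes F[J]$ is $p$-acyclic whenever $U$ is $p$-elementary and $p\notin J$.

(b) $\bar F_I$ is acyclic.

Let $\rho$ be as in Lemma 4.7. In a tree containing $\rho$, a nest which contains $p$ is not inside a member of $\rho$, so it comes from a nest of $I/\rho$. Therefore, on these trees, $U$ is given by a subset $U'\subset\mathcal T(I/\rho)$ which is $p$-elementary or empty.

By Lemma 4.7 the module in (a) is filtered by graftings of modules $\bar F_B$, with $|B|<|I|$, on modules $\mathbf 1_{U'}$. The first step, the induction hypothesis (b) and rule (G) give (a). Then (b) follows from (a) and Lemma 4.6, applied to each $p\in I$.

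By Lemma 4.6 again, $\mathbf 1_{V_p(b)}\otimes F$ is filtered by the modules $\mathbf 1_{U_a\cap V_p(b)}\otimes F[J_a]$. So it is $p$-acyclic by (a). This says that $\mathrm{Di}\,P$ is separated, where $(\mathrm{Di}\,P)_p=Perm\otimes P_p$. In particular $\mathrm{Di}\,P$ is taken unpointed when $P$ is. By induction, all the operads $\mathrm{Di}^kP$ are separated, hence Koszul.

**4.** *Fourth step.* Let $P$ be unpointed and separated, put $Q=P^!$, and suppose that $\mathrm{Pre}\,P$ is Koszul. This time we point $\mathrm{Di}\,Q$ by its factor $Perm$:
$$(\mathrm{Di}\,Q)_p(I)=\{p\}\otimes Q(I).$$
The dual operad $\mathrm{Pre}\,P$ inherits a pointing. Dualizing again gives back the pointing of $\mathrm{Di}\,Q$, since a pointing is determined by its values on the generators.

If all the nests of $\sigma$ contain $p$, then $\sigma$ has exactly one marking with $m(I)=p$. Hence
$$B_{p,b}(\mathrm{Di}\,Q)=B_{p,b}(Q).$$
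Applying Lemma 4.2 to $P$ and then to $\mathrm{Pre}\,P$, we see that the pointed operad $\mathrm{Pre}\,P$ is separated. By the third step, $\mathrm{Di}^k\mathrm{Pre}\,P$ is Koszul for all $k$.

**5.** *Fifth step.* Let $P$ and $Q=P^!$ be unpointed and separated. By the third step $\mathrm{Di}^kP$ and $\mathrm{Di}^kQ$ are Koszul. In particular $\mathrm{Pre}\,Q$ and $\mathrm{Pre}\,P$ are Koszul. By the fourth step so are $\mathrm{Di}^k\mathrm{Pre}\,P$ and $\mathrm{Di}^k\mathrm{Pre}\,Q$.

It follows that $\mathrm{Pre}\,\mathrm{Di}\,P=(\mathrm{Di}\,\mathrm{Pre}\,Q)^!$ is Koszul. Since $\mathrm{Di}\,P$ is separated as an unpointed operad, the fourth step applies to it. So $\mathrm{Di}^k\mathrm{Pre}\,\mathrm{Di}\,P$ is Koszul, and likewise for $Q$. We have obtained the first three families of $(*)$ for both $P$ and $Q$. The other three follow by duality. $\square$

## 5. An operad which can be replicated only once

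One might expect condition (c) of Theorem 3.2 to pass from $P$ to $\mathrm{Tri}\,P$, as separation does for Di. It does not.

**5.1 Definition.** Let $a,b,c,d$ be disjoint sets with two elements, called *letters*. We write $ab$ for $a\cup b$, and so on. A *corolla* is a partition of a subset of $abcd$ (its output) into at least two parts (its inputs). Let $\mathcal V$ consist of the following corollas:

- the partition of each letter into two points;
- $(a,b)$, $(ab,c)$, $(abc,d)$, $(a,c)$, $(ac,b)$, $(ac,d)$, $(acd,b)$, $(c,d)$, $(a,cd)$;
- $(a,b,c)$, $(ac,b,d)$, $(a,c,d)$;
- those obtained from the last twelve by splitting into points some of the inputs which are letters.

For $|I|\ge2$, let $P(I)$ have as a basis the corollas of $\mathcal V$ with inputs labelled bijectively by $I$. The composite $v\circ_iv'$ is the refinement of $v$ by $v'$ if the output of $v'$ is the input $i$ of $v$ and this refinement lies in $\mathcal V$. It is zero otherwise.

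If a matching composite of three corollas of $\mathcal V$ lies in $\mathcal V$, then so do the partial composites. Hence $P$ is an operad. It is presented by its thirteen binary corollas and the following quadratic relations. The unmatched composites vanish, as do the composites $(ab,c,d)$ and $(a,cd,b)$. The two decompositions of each of $(a,b,c)$, $(ac,b,d)$, $(a,c,d)$ agree.

**5.2 Theorem.** *The operad $\mathrm{Tri}\,P$ is Koszul, but $\mathrm{Tri}\,\mathrm{Tri}\,P$ is not.*

*Proof.* For a corolla $\kappa$, consider the trees on its set of inputs all of whose vertices lie in $\mathcal V$. Let $M_\kappa$ be the module equal to $K$ on these trees and to $0$ elsewhere. Cutting a decorated tree along its unmatched edges shows that $P^*$ is a direct sum of iterated graftings of modules $M_\kappa$. By (1) we may study each $M_\kappa$ separately. We may suppose that it is non-zero and that the output of $\kappa$ is not a letter.

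Let $E$ be the set of letters split into points in $\kappa$. The *type* of $\kappa$ is the corolla obtained by reassembling them. The support of $M_\kappa$ consists of the trees $E'\cup\theta$, where $E'\subset E$ is arbitrary and $\theta$ is an interior face of the following simplicial complex $\Lambda$.

- For type $(a,b,c,d)$, $\Lambda$ is the path $ab-abc-ac-acd-cd$. Its interior faces are the four edges and the three middle vertices.
- For types $(a,b,c)$, $(ac,b,d)$ and $(a,c,d)$, $\Lambda$ consists of two points. All its faces are interior, including the empty one.
- For the other types there is only one $\theta$, and $\Lambda$ is the simplex $\theta$, which is a point or empty.

If $E\not\subset\sigma$, then $\Gamma(M_\kappa\otimes h_\sigma)$ is a cone. For $\sigma\supset E$, inspection of the three cases shows that the homology is $K$, in degree $0$, if $\sigma\setminus E$ is a face of $\Lambda$ (possibly empty), and is zero otherwise. The maps between these copies of $K$ are isomorphisms. By Lemma 1.5, $H_*(M_\kappa\otimes G_\pi)$ is therefore computed by the complex spanned by the $\pi$-trees $E\cup\theta$, with $\theta$ a face of $\Lambda$.

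We check that this complex has no homology in positive degree. Let $k$ be the number of non-distinguished blocks of $\pi$.

- If $k\le1$, there is no $\pi$-tree of positive degree.
- If $k=2$, there is only one. If it occurs in the complex, its boundary is non-zero, because its bare nest is not in $E$ and can be removed.
- Let $k\ge3$, and suppose that the complex is non-zero. Each letter of $E$ is then a non-distinguished block. Any other such block uses at least two inputs of the type, and $\beta_0$ uses at least one. So the type is $(a,b,c,d)$, and the non-distinguished blocks are three letters. The complex is the augmented chain complex of the part of $\Lambda$ involving only these three letters. This part is a point or a path, so the complex is exact.

By Theorem 2.3, $\mathrm{Tri}\,P$ is Koszul.

Now let $\kappa$ be the partition of $abcd$ into eight points, and take $\pi=(cd;a,b)$ and $\pi'=(ab;c,d)$. By Theorem 2.3, $M_\kappa\otimes G_\pi\otimes G_{\pi'}$ is a direct summand of $(\mathrm{Tri}\,\mathrm{Tri}\,P)^*$. We compute its homology with the resolution $E_\pi\otimes E_{\pi'}$, using $h_\sigma\otimes h_{\sigma'}=h_{\sigma\cup\sigma'}$.

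Since $\{ab,cd\}$ is not a face of $\Lambda$, the surviving terms are $E$ in degree $0$, and $E\cup\{ab\}$ and $E\cup\{cd\}$ in degree $1$. The complex is $K^2\to K$, whose homology in degree $1$ is non-zero. $\square$
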